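# Sharp limits on spontaneous emission dynamics, attained at higher-order chiral exceptional points

Claude

*Autonomous unpublished manuscript*

**Abstract.** A second-order chiral exceptional point (EP) can double the Purcell effect of a microcavity, narrow the Rabi doublet, and support an atom-photon bound state. Here we determine how far these effects can be pushed in any passive cavity with $N$ resonances of linewidth at least $\kappa$, coupled to a quantum emitter (QE) with total rate $G$. We obtain the exact maximum of the Purcell rate and the exact minimum of the dressed-state linewidth, for every $N\ge2$, coupling strength and QE decay rate $\gamma$. For $\gamma>0$, each optimum is attained only at a chiral EP of order $N$, with couplings given in closed form. For a narrow QE, the local density of states (LDOS) is then $N$ times that of a Lorentzian cavity, or the lifetime is extended by the factor $1+(4G^2/\kappa^2)\cot^2(\pi/2N)$. We further show that Rabi oscillation free of cavity damping is impossible for $N=2$ but occurs at chiral EPs of every higher order. We bound its amplitude and attain the bound for every odd $N$. At high order the amplitude approaches unity even though $G\ll\kappa$.

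## I. Introduction

At an exceptional point (EP), several resonances of an open system merge together with their mode profiles, and the response acquires a pole of higher order [1]. Such a pole reshapes the local density of states (LDOS), and with it the spontaneous emission (SE) of a quantum emitter (QE). Relative to a nondegenerate resonance, a fourfold peak enhancement was predicted at passive second-order EPs [2] and an eightfold one in a third-order design [3]. EP-modified emission has since been observed [4,5].

Chiral EPs, which arise from one-way coupling between degenerate modes, offer a simple setting for these effects [6,7]. Lu, Zhao, Li and Liu [8] solved the problem of a QE in a microring whose waveguide ends in a mirror. They found a tunable transparency point, and an LDOS up to twice that of a diabolic-point (DP) cavity with the same eigenvalues. They also found a Rabi doublet whose linewidth tends to half the free-space value at large coupling, and bound states that slow the long-time decay. Later work classified these bound states [9], narrowed the polaritons with an atomic mirror [10], and combined chiral EPs with bound states of two rings [11].

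These studies concern particular structures, and the general limits known for EPs concern only the leading pole. Wiersig recently proved that its coefficient has norm at most $\kappa^{N-1}$ at a passive full-order EP, with equality exactly for rank-one loss [12]. Inserted into the leading-pole estimate of Wiersig and Rotter [13], this allows an LDOS enhancement of $2^{N-1}$ over a DP cavity. At real frequencies, however, the lower-order poles cannot be neglected, and at strong coupling the QE itself moves the poles. To our knowledge, the best attainable Purcell rate and decay suppression have not been determined, nor has it been shown that an EP is the best way to use $N$ lossy modes.

In this work we settle both questions. In Sec. II we derive the LDOS at chiral EPs of any order and prove an inequality valid for all passive cavities. In Sec. III we use it to find the limits on Purcell enhancement, Rabi oscillation and long-time decay, and we construct cavities that reach them. Section IV concludes.

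## II. Model and theory

We consider a two-level QE and $N\ge2$ cavity modes in the rotating-wave and Markov approximations [14] ($\hbar=1$),

$$
\dot\rho=-i[H_0+H_I,\rho]+\gamma\mathcal L[\sigma_-]\rho+\sum_{jk}\Gamma_{jk}\Big(c_k\rho c_j^\dagger-\tfrac12\{c_j^\dagger c_k,\rho\}\Big). \tag{1}
$$

Here $H_0=\omega_0\sigma_+\sigma_-+\sum_{jk}h_{jk}c_j^\dagger c_k$, $H_I=\sum_j(g_jc_j^\dagger\sigma_-+\mathrm{h.c.})$, and $\mathcal L$ is the Lindblad dissipator. With one excitation, the QE amplitude $\psi_e$ and the vector $\psi$ of photon amplitudes obey

$$
i\frac{d}{dt}\begin{pmatrix}\psi_e\\ \psi\end{pmatrix}=\mathbf M\begin{pmatrix}\psi_e\\ \psi\end{pmatrix},\qquad
\mathbf M=\begin{pmatrix}\omega_0-i\gamma/2&\mathbf g^\dagger\\ \mathbf g&\mathbf H\end{pmatrix}, \tag{2}
$$

where $\mathbf H=h-i\Gamma/2$.

We call a cavity *admissible* if it is passive, $\Gamma\ge0$, and all eigenvalues $\omega_j-i\kappa_j/2$ of $\mathbf H$ have $\kappa_j\ge\kappa>0$. We also fix $G=\|\mathbf g\|>0$. The frequencies, the intermode couplings and the number of loss channels are arbitrary. The EP and DP cavities of Ref. [8] are admissible, with $N=2$ and $G^2=2g^2$. All statements of uniqueness below are up to a unitary change of mode basis.

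The self-energy and the LDOS (spectral density) are

$$
\Sigma(z)=\mathbf g^\dagger(z-\mathbf H)^{-1}\mathbf g,\qquad
J(\omega)=-\frac{\operatorname{Im}\Sigma(\omega)}{\pi}=\frac{\|\Gamma^{1/2}(\omega-\mathbf H)^{-1}\mathbf g\|^2}{2\pi}. \tag{3}
$$

By Cramer's rule, $J(\omega)|\det(\omega-\mathbf H)|^2$ is a nonnegative polynomial of degree at most $2N-2$ (see also Ref. [15]). Since $\Sigma$ is analytic in the upper half plane and behaves as $G^2/z$, we have $\int J\,d\omega=G^2$.

The chiral EP cavity of order $N$ is a cascade [16] of identical modes,

$$
(\mathbf H_{\rm EP})_{jk}=\begin{cases}\omega_c-i\kappa/2,&j=k,\\ -i\kappa,&j>k,\\ 0,&j<k,\end{cases} \tag{4}
$$

where propagation phases are absorbed into the modes. Its loss matrix is $\kappa\,\mathbf e\mathbf e^T$, with $\mathbf e=(1,\dots,1)^T$. For even $N$ it describes $N/2$ identical rings along a waveguide that ends in a mirror [17]. For odd $N$, the mirror is replaced by a one-sided single-mode cavity with the same $\omega_c$ and $\kappa$. Modes $1$ and $N$ are the two circulation directions of the ring farthest from the end.

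Let $\delta=\omega-\omega_c$ and $S_j=\sum_{k\le j}\psi_k$. The equation $(\omega-\mathbf H_{\rm EP})\psi=\mathbf g$ becomes $S_j=\tau S_{j-1}+g_j/(\delta+i\kappa/2)$, and $2\pi J=\kappa|S_N|^2$. Hence

$$
J(\omega)=\frac{\kappa/2\pi}{\delta^2+\kappa^2/4}\,\Big|\sum_{j=1}^Ng_j\tau^{N-j}\Big|^2,\qquad \tau=\frac{\delta-i\kappa/2}{\delta+i\kappa/2}. \tag{5}
$$

For $\mathbf g=g(1,e^{-i\Delta\phi})^T$ this is the LDOS of Ref. [8].

The products $(\delta-i\kappa/2)^{N-j}(\delta+i\kappa/2)^{j-1}$ span the polynomials of degree below $N$, and every nonnegative polynomial on the real line is a squared modulus. Equation (5) therefore gives *every* LDOS of a passive cavity whose $N$ eigenvalues equal $\omega_c-i\kappa/2$.

Two field patterns of this cavity will be needed. For $0<\vartheta\le\pi/2N$, define

$$
a=\frac\kappa2\tan\vartheta,\qquad \chi_j=(-1)^{j-1}\sin[(2j-1)\vartheta],\qquad \zeta_j=(-1)^{j-1}\cos[(2j-1)\vartheta]. \tag{6}
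$$

Their partial sums are

$$
S_j[\chi]=\frac{(-1)^{j-1}\sin2j\vartheta}{2\cos\vartheta},\qquad S_j[\zeta]=\frac{1+(-1)^{j-1}\cos2j\vartheta}{2\cos\vartheta}. \tag{7}
$$

The matrix $\mathbf K=i(\mathbf H_{\rm EP}-\omega_c)$ acts as $(\mathbf K\psi)_j=\kappa(S_j+S_{j-1})/2$, so that

$$
\mathbf K\chi=a\zeta,\qquad \mathbf K\zeta=-a\chi+\mu\mathbf e,\qquad \mu=\frac{\kappa}{2\cos\vartheta}. \tag{8}
$$

We now turn to a general admissible cavity. For any vector $\psi$ and real frequency $x$, let

$$
P=\|\psi\|^2,\qquad F=\psi^\dagger\Gamma\psi,\qquad q=i(\mathbf H-x)\psi .
$$

Thus $P$ is the photon population and $F=2\operatorname{Re}(\psi^\dagger q)$ is the outgoing flux. All our limits follow from the inequality

$$
\|q\|^2\ge a^2P+a\cot(2N\vartheta)\,F\qquad\text{for }0<\vartheta<\frac{\pi}{2N}, \tag{9}
$$

and from its endpoint case

$$
\|q\|^2\ge a_N^2P\quad\text{if }F=0,\qquad a_N=\frac\kappa2\tan\frac{\pi}{2N}. \tag{10}
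$$

*For $\psi\neq0$, equality holds in either case if and only if $\mathbf H=\mathbf H_{\rm EP}$ with $\omega_c=x$, and $\psi\propto\chi$.*

These are half-plane relatives of the sharp resolvent estimates for contractions by Davies and Simon [18], whose constant $\cot(\pi/4N)$ appears at $\vartheta=\pi/4N$, and by Szehr and Zarouf [19]. We give a direct proof because we need the case of equality. It starts from the Schur and Gram representation also used in Ref. [12], and its scalar step is of discrete Wirtinger type [20].

Choose an orthonormal basis in which $\mathbf H$ is lower triangular, with phases such that $\psi_j\ge0$. Write $\Gamma_{jk}=v_j^\dagger v_k$. Then $\|v_j\|^2=\kappa_j$, and $H_{jk}=-iv_j^\dagger v_k$ for $j>k$. With $u_j=\sum_{k\le j}v_k\psi_k$,

$$
q_j=\big[\kappa_j/2+i(\omega_j-x)\big]\psi_j+v_j^\dagger u_{j-1}.
$$

Put $F_j=\|u_j\|^2$, so that $F_0=0$ and $F_N=F$. Also put $p_j=\operatorname{Re}q_j$ and $r_j^\pm=(\kappa_j\psi_j/2\pm p_j)/\sqrt{\kappa_j}$. Since $F_j-F_{j-1}=2\psi_jp_j$, we have

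$$
F_{j-1}=(r_j^-)^2+\epsilon_j,\qquad F_j=(r_j^+)^2+\epsilon_j, \tag{11}
$$

where, by the Cauchy-Schwarz inequality,

$$
\kappa_j\epsilon_j=\big(\|v_j\|^2\|u_{j-1}\|^2-|v_j^\dagger u_{j-1}|^2\big)+\big[\operatorname{Im}q_j-(\omega_j-x)\psi_j\big]^2\ge0. \tag{12}
$$

Introduce the angles $\vartheta_j=\arctan(2a/\kappa_j)\le\vartheta$ and $\Theta_j=2\sum_{k\le j}\vartheta_k\le\pi$. Expressing $p_j$ and $\psi_j$ through $r_j^\pm$ gives

$$
\frac{p_j^2-a^2\psi_j^2}{a}=\cot2\vartheta_j\big[(r_j^+)^2+(r_j^-)^2\big]-\frac{2r_j^+r_j^-}{\sin2\vartheta_j}. \tag{13}
$$

For $j\ge2$ and $\Theta_j<\pi$, we use $\Theta_j-\Theta_{j-1}=2\vartheta_j$ and Eq. (11) to complete the square:

$$
\begin{aligned}
\frac{p_j^2-a^2\psi_j^2}{a}={}&F_j\cot\Theta_j-F_{j-1}\cot\Theta_{j-1}+(\cot\Theta_{j-1}-\cot\Theta_j)\,\epsilon_j\\
&+\frac{(r_j^+\sin\Theta_{j-1}-r_j^-\sin\Theta_j)^2}{\sin2\vartheta_j\,\sin\Theta_{j-1}\sin\Theta_j}.
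\end{aligned} \tag{14}
$$

The last two terms are nonnegative.

The end steps are simpler. For $j=1$, $F_0=0$ forces $r_1^-=\epsilon_1=0$, and Eq. (13) equals $F_1\cot\Theta_1$. The value $\Theta_N=\pi$ can occur only in the case of Eq. (10). There $F_N=0$ forces $r_N^+=\epsilon_N=0$, and Eq. (13) equals $-F_{N-1}\cot\Theta_{N-1}$.

We now sum over $j$ and use $|q_j|\ge p_j$ in modulus. The sum telescopes to $\|q\|^2-a^2P\ge aF\cot\Theta_N$, with right-hand side zero when $F=0$. Because $\Theta_N\le2N\vartheta$, this proves Eqs. (9) and (10).

Suppose next that equality holds with $\psi\ne0$. Then all $\operatorname{Im}q_j$, all $\epsilon_j$ and all the squares in Eq. (14) vanish. Hence $F_j/\sin^2\Theta_j$ has the same value for all $j$ with $\Theta_j<\pi$. This value is positive, since otherwise every $\psi_j=(r_j^++r_j^-)/\sqrt{\kappa_j}$ would vanish. The numbers $r_j^+$ and $r_j^-$ neither have opposite signs nor vanish together, so all $\psi_j>0$.

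Equation (12) now gives $\omega_j=x$ and $v_j\parallel u_{j-1}\neq0$ for $j\ge2$, and $\omega_1=x$. Thus all $v_j$ are parallel. In Eq. (9), $F>0$ requires $\Theta_N=2N\vartheta$. In Eq. (10), $F=0$ requires $\Theta_N=\pi$. In both cases all $\kappa_j=\kappa$.

Finally, $v_j^\dagger u_{j-1}=-\sqrt\kappa\,r_j^-<0$ and $v_{j-1}^\dagger u_{j-1}=\sqrt\kappa\,r_{j-1}^+>0$ imply $v_j=-v_{j-1}$. Reversing the sign of every second basis vector turns $\mathbf H$ into Eq. (4), and turns $\psi_j\propto\sin\Theta_j+\sin\Theta_{j-1}$ into a multiple of $\chi_j$. Conversely, Eqs. (7) and (8) show that all discarded terms vanish for this pair. This completes the proof.

To apply the inequality at a complex frequency $z=x+iy$, we will use

$$
(z-\mathbf H)\psi=i(q+y\psi),\qquad \|(z-\mathbf H)\psi\|^2=\|q\|^2+y^2P+yF. \tag{15}
$$

## III. Results and discussion

### A. Higher-order transparency and maximal Purcell enhancement

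We begin with the weak coupling regime. The polynomial in Eq. (5) is arbitrary, so an EP of order $N$ provides $N-1$ freely placed transparency frequencies. By the degree bound after Eq. (3), no $N$-mode cavity provides more. For example, $g_j\propto\binom{N-1}{j-1}$ gives the flat window $J\propto\delta^{2N-2}/(\delta^2+\kappa^2/4)^N$.

For enhancement, the relevant quantity is the golden-rule rate averaged over the QE line,

$$
R=\int\frac{\gamma\,J(\omega)\,d\omega}{(\omega-\omega_0)^2+\gamma^2/4}=-2\operatorname{Im}\Sigma(\omega_0+i\gamma/2). \tag{16}
$$

A resonant DP cavity gives $R=4G^2/(\kappa+\gamma)$. *For every admissible cavity and every $\gamma>0$,*

$$
\boxed{R\le R_N=\frac{2G^2}{\kappa}\cot\vartheta\,\sin2N\vartheta,\qquad \tan\vartheta\,\tan N\vartheta=\frac\gamma\kappa,} \tag{17}
$$

*where $\vartheta$ is the unique root in $(0,\pi/2N)$. Equality holds exactly for the chiral EP cavity with $\omega_c=\omega_0$ and*

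$$
g_j\propto(-1)^{j}\cos[(N+1-2j)\vartheta]. \tag{18}
$$

To prove this, take $z=\omega_0+i\gamma/2$ and $\psi=(z-\mathbf H)^{-1}\mathbf g$. Equation (15) gives $R=\gamma P+F$. Our choice of $\vartheta$ means $\gamma/2=a\tan N\vartheta$. Equations (9) and (15) then yield

$$
G^2\ge\frac{a^2P}{\cos^2N\vartheta}+a(\cot2N\vartheta+\tan N\vartheta)F=\frac{a\,(\gamma P+F)}{\sin2N\vartheta},
$$

which is Eq. (17). Equality holds exactly when $\mathbf H=\mathbf H_{\rm EP}$ and $\psi\propto\chi$. By Eq. (8), this means $\mathbf g\propto\zeta+\chi\tan N\vartheta$, which is Eq. (18).

As $\gamma\to0$ we have $\vartheta\to0$ and $R\to2\pi J(\omega_0)$. The enhancement over the DP peak therefore obeys

$$
\eta=\frac{J(\omega_0)}{2G^2/\pi\kappa}\le N, \tag{19}
$$

and $g_j=(-1)^jG/\sqrt N$ attains it by Eq. (5). This limiting case also follows from the elementary fact that the LDOS cannot exceed $G^2$ times the total density of states.

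The doubling found in Ref. [8] is thus optimal for two modes and is exceeded at every higher order. Equation (19) also replaces the leading-pole value $2^{N-1}$ [12,13] by the attainable value $N$. If the reference is instead one isolated resonance of weight $G^2/N$, the limit reads $N^2$, which gives the factor four of Ref. [2] at $N=2$.

Equation (19) limits the emission efficiency at any coupling strength. At each frequency, the fluxes through the cavity and into free space are in the ratio $2\pi J(\omega)/\gamma$. The photon therefore leaves through the cavity with probability at most $NC/(1+NC)$, where $C=4G^2/\kappa\gamma$.

The couplings in Eq. (18) involve all modes of the cascade, but they can also be realized with a point emitter. The antiunitary map $(\mathcal C\psi)_j=\psi^*_{N+1-j}$ satisfies $\mathcal C\mathbf H_{\rm EP}\mathcal C=\mathbf H_{\rm EP}^\dagger$, and it fixes $\mathbf g$ after a choice of overall phase. Complete $\mathbf g/G$ to an orthonormal basis of vectors fixed by $\mathcal C$. In this basis $h$ and $\Gamma$ are real. They describe $N$ reciprocally coupled resonators sharing one port, with the QE in the first only. The individual port couplings are then unequal in general. The same construction applies to Eqs. (23) and (28) below.

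### B. Rabi oscillation without cavity damping

We next consider coherent energy exchange, taking $\gamma=0$ first. An eigenvector of $\mathbf M$ with real eigenvalue $\omega_b$ has $\Gamma\psi=0$, so it is also an eigenvector of $\mathbf M^\dagger$. It has $\psi_e\neq0$ and $\psi=(\omega_b-\mathbf H)^{-1}\mathbf g\,\psi_e$. Bound states are therefore nondegenerate, mutually orthogonal, and characterized by

$$
J(\omega_b)=0,\qquad \omega_b-\omega_0=\Sigma(\omega_b). \tag{20}
$$

Their QE weights, and the long-time amplitude of an initially excited QE, are

$$
Z_b=\frac1{1+\|(\omega_b-\mathbf H)^{-1}\mathbf g\|^2},\qquad \psi_e(t)\to\sum_bZ_be^{-i\omega_bt}. \tag{21}
$$

Since $J$ has at most $N-1$ distinct real zeros, no two-mode cavity can sustain the oscillation.

For $N\ge3$, suppose there are bound states $\Psi_\pm$ at $x\pm\Omega$, and define $A=4Z_+Z_-/(Z_++Z_-)$. For equal weights, the pair contributes $Ae^{-ixt}\cos\Omega t$ to $\psi_e(t)$. *Every admissible cavity satisfies*

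$$
\boxed{A\le1-\frac{\kappa^2}{4\Omega^2}\tan^2\frac{\pi}{2N}.} \tag{22}
$$

*For odd $N$ and every $\Omega>a_N$, a chiral EP cavity attains this bound with $Z_+=Z_-$ at a suitable $G$.*

To derive the bound, take the QE components of $\Psi_\pm$ positive. The unit vector $(\sqrt{Z_-}\Psi_+-\sqrt{Z_+}\Psi_-)/\sqrt{Z_++Z_-}$ is then purely photonic, of the form $(0,\psi)$ with $F=0$. Applying $\mathbf M-x$ to it gives a vector of norm $\Omega$, whose QE component is $\Omega\sqrt A$ and whose photonic part is $(\mathbf H-x)\psi$. Equation (10) gives $\Omega^2(1-A)\ge a_N^2$, which is Eq. (22).

To attain it, let $N$ be odd, $\vartheta=\pi/2N$ and $\omega_0=\omega_c$. Then $\chi$ and $\zeta$ are orthogonal, each has squared norm $N/2$, and Eq. (7) shows that both are orthogonal to $\mathbf e$. With $b^2=\Omega^2-a_N^2$, choose

$$
\mathbf g=\sqrt{\frac2N}\Big(b\chi+\frac{a_N\mu}{b}\,\mathbf e\Big),\qquad G^2=b^2+\frac{2a_N^2\mu^2}{b^2}. \tag{23}
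$$

Consider the orthonormal vectors

$$
X=\big(0,\sqrt{2/N}\,\chi\big),\qquad Y=\big(b,-ia_N\sqrt{2/N}\,\zeta\big)/\Omega .
$$

By Eq. (8), $(\mathbf M-\omega_c)X=\Omega Y$ and $(\mathbf M-\omega_c)Y=\Omega X$. Thus $(Y\pm X)/\sqrt2$ are bound states with $A=b^2/\Omega^2$, as required.

There is no third bound state. Its photonic part would be orthogonal to $\chi$ and $\mathbf e$, hence to $\mathbf g$, so its frequency would be $\omega_c$. But $J(\omega_c)\propto|\sum_j(-1)^jg_j|^2>0$.

The choice $b^2=\sqrt2\,a_N\mu$ gives, for large $N$,

$$
\frac{G^2}{\kappa^2}\simeq1-A\simeq\frac{\pi}{2\sqrt2\,N}.
$$

A high-order EP therefore supports almost complete, undamped Rabi oscillation even though every cavity resonance decays much faster than the coupling rate.

Undamped oscillation also occurs for a point QE in the first of the identical rings, where $g_1=g$, $g_N=ge^{-i\Delta\phi}$ and all other couplings vanish. Write $\delta=(\kappa/2)\tan\alpha$, so that $\tau=-e^{2i\alpha}$. The LDOS vanishes where $\tau^{N-1}=-e^{-i\Delta\phi}$. At such a frequency, the recursion preceding Eq. (5) gives

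$$
\psi_1=\frac g{\delta+i\kappa/2},\qquad \psi_N=\frac{ge^{-i\Delta\phi}}{\delta-i\kappa/2},\qquad |\psi_j|=\frac{\kappa g}{\delta^2+\kappa^2/4}\quad(1<j<N).
$$

Consequently,

$$
\Sigma=\frac{G^2\delta}{\delta^2+\kappa^2/4},\qquad \frac1Z=1+\frac{4G^2}{\kappa^2}\cos^2\alpha\,\big[1+2(N-2)\cos^2\alpha\big]. \tag{24}
$$

Now take $\omega_0=\omega_c$, $\Delta\phi=(N-1)\pi$, $\alpha=\pi/(2N-2)$ and $G=\kappa/(2\cos\alpha)$. For every $N\ge3$, Eq. (20) then has exactly two solutions, with

$$
\Omega=\frac\kappa2\tan\alpha,\qquad Z_\pm=\frac{1}{2+2(N-2)\cos^2\alpha}. \tag{25}
$$

When $\gamma$ is restored, first-order perturbation theory gives each Rabi peak the linewidth $\gamma Z_\pm+O(\gamma^2)$. This is $\gamma/3$ for $N=3$ at $g=\kappa/2$, and $\gamma/5$ for $N=4$ at $g=\kappa/\sqrt6$. By comparison, the doublet of Ref. [8] approaches $\gamma/2$ only for $g\gg\kappa$.

As a check, for $N=3$ and $\gamma=0$ the characteristic polynomial of $\mathbf M-\omega_c$, in units of $\kappa/2$, is $(z^2-1)(z^2+3iz-4)$. Beating between bound states is known for giant atoms, where it relies on propagation delay [21]. Here it arises in a Markovian cavity with a single degenerate resonance.

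### C. Optimal bound states and the slowest long-time decay

Finally, we ask how slowly any dressed state can decay. For $0<\vartheta<\pi/2N$, define

$$
s(\vartheta)=\kappa\tan\vartheta\cot N\vartheta,\qquad f(\vartheta)=s(\vartheta)+\frac{2G^2}{\kappa}\cot\vartheta\,\sin2N\vartheta. \tag{26}
$$

The logarithmic derivative of $s$ is $2/\sin2\vartheta-2N/\sin2N\vartheta<0$, so $s$ decreases from $\kappa/N$ to zero. The functions $\vartheta\cot\vartheta$ and $\sin(2N\vartheta)/\vartheta$ are also positive and decreasing. Hence $f$ decreases from $\gamma_c=\kappa/N+4NG^2/\kappa$ to zero.

Let $0<\gamma<\gamma_c$, which holds for every $N$ if $\gamma<4G$. Let $\vartheta_*$ be the root of $f(\vartheta_*)=\gamma$. *For every admissible cavity and every QE frequency, each eigenvalue $x-is/2$ of $\mathbf M$ satisfies*

$$
\boxed{s\ge s_N=s(\vartheta_*)=\frac{\gamma}{1+(4G^2/\kappa^2)\cot^2\vartheta_*\,\sin^2N\vartheta_*}.} \tag{27}
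$$

*Equality is attained exactly for the chiral EP cavity with $\omega_c=\omega_0$ and*

$$
g_j\propto(-1)^j\sin[(N+1-2j)\vartheta_*]. \tag{28}
$$

For the proof, let $(\psi_e,\psi)$ be the eigenvector and $z=x-is/2$. The eigenvalue equation gives

$$
(z-\mathbf H)\psi=\mathbf g\,\psi_e,\qquad sP-F=(\gamma-s)|\psi_e|^2. \tag{29}
$$

If $s\ge\kappa/N$, then $s>s_N$ and there is nothing to prove. Otherwise $z$ is not an eigenvalue of $\mathbf H$, so we may set $\psi_e=1$, and Eq. (29) gives $s>0$.

Choose $\vartheta$ with $s=s(\vartheta)$, that is, $s/2=a\cot N\vartheta$. Equations (9), (15) and (29) yield

$$
G^2\ge\frac{a^2P}{\sin^2N\vartheta}+a(\cot2N\vartheta-\cot N\vartheta)F=\frac{a\,(sP-F)}{\sin2N\vartheta}=\frac{a\,(\gamma-s)}{\sin2N\vartheta}. \tag{30}
$$

This states that $\gamma\le f(\vartheta)$. Therefore $\vartheta\le\vartheta_*$ and $s\ge s_N$.

Equality requires $\mathbf H=\mathbf H_{\rm EP}$ with $\omega_c=x$, and $\psi\propto\chi$. Then $\mathbf g\propto\zeta-\chi\cot N\vartheta_*$, which is Eq. (28). Conversely, for this $\mathbf g$ the vector $\psi=(z-\mathbf H_{\rm EP})^{-1}\mathbf g$ saturates Eq. (9), and $q^\dagger\psi$ is real. It follows that

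$$
\Sigma(z)=\frac i2(sP-F)=\frac{iG^2\sin2N\vartheta_*}{2a}=\frac i2(\gamma-s_N).
$$

The remaining eigenvalue equation, $z-\omega_0+i\gamma/2=\Sigma(z)$, then holds precisely when $\omega_0=\omega_c$. This completes the proof.

The result extends to $\gamma\ge\gamma_c$ by taking $\vartheta=i\theta$ with $\theta\ge0$, where $\theta=0$ is understood as a limit. Equations (13) and (14), multiplied by $a$, become hyperbolic identities whose discarded terms remain nonnegative. So Eq. (9) and its equality case persist. As $\theta$ grows, $s$ increases from $\kappa/N$ to $\kappa$ and $f$ increases from $\gamma_c$ to infinity, and the argument above applies to every $s<\kappa$.

For $N=2$, Eq. (28) is the configuration $\Delta\phi=0$ of Ref. [8], and Eq. (27) reduces to $\gamma-s_2=4G^2s_2/(\kappa-s_2)^2$. That configuration is therefore optimal among all two-mode cavities. For general $N$ and $\gamma<\gamma_c$, the monotonicity of $\cot\vartheta\sin N\vartheta$ gives

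$$
1+\frac{4G^2}{\kappa^2}\cot^2\frac{\pi}{2N}<\frac{\gamma}{s_N}<1+\frac{4N^2G^2}{\kappa^2}. \tag{31}
$$

The optimal lifetime thus grows quadratically with the EP order at fixed $G$ and $\kappa$.

As $\gamma\to0$, the ratio $\gamma/s_N$ tends to the left-hand side of Eq. (31), and the optimal state becomes a bound state. Indeed, Eq. (10) shows that every bound state has

$$
Z\ge\frac{a_N^2}{a_N^2+G^2},
$$

with equality at the resonant chiral EP for $\mathbf g\propto\zeta$. The lifetime gain is $1/Z$, because the excitation is stored mainly in a photon field that does not radiate. For the same reason, an initially excited QE populates this state only with probability $Z$.

The point QE in the first ring already captures part of this gain. For $\Delta\phi=N\pi$ and $\omega_0=\omega_c$, Eq. (24) at $\alpha=0$ gives $1/Z=1+(2N-3)\,4G^2/\kappa^2$. This is optimal at $N=3$, where the only change from Ref. [8] is to replace the mirror by a resonant cavity. Table I evaluates both formulas at the coupling for which Ref. [8] reported a roughly tenfold suppression.

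**Table I.** Lifetime gain $\gamma/s$ for $G^2=2\kappa^2$ and $\gamma\to0$.

| EP order $N$ | 2 (Ref. [8]) | 3 | 4 | 6 | 10 |
|---|---|---|---|---|---|
| QE in the first ring | 9 | 25 | 41 | 73 | 137 |
| Optimum over all admissible cavities | 9 | 25 | 47.6 | 112 | 320 |

Absorption can be included exactly. Suppose $\mathbf H$ contains a uniform intrinsic loss $\kappa_i<\kappa$, so that $\mathbf H+i\kappa_i/2$ is still passive. Shifting the complex frequency in Eqs. (17) and (27) gives the sharp limits

$$
R\le R_N(\gamma+\kappa_i,\,\kappa-\kappa_i),\qquad s\ge\kappa_i+s_N(\gamma-\kappa_i,\,\kappa-\kappa_i), \tag{32}
$$

where the arguments replace $(\gamma,\kappa)$ and the second limit assumes $\gamma>\kappa_i$. The chiral EP remains the unique optimum, and the gain with $N$ saturates once $s$ becomes comparable to $\kappa_i$.

## IV. Conclusion

We have found the largest Purcell rate and the smallest dressed-state linewidth that a passive $N$-mode cavity can provide, at given resonance linewidth and coupling strength. No degeneracy was assumed, yet both optimizations select the chiral EP of order $N$. For a narrow QE, the twofold enhancement known at second order becomes $N$-fold, and the suppression of decay grows as $N^2$. From third order on, chiral EPs also allow Rabi oscillation with no cavity damping. Our bound on its amplitude is sharp for odd $N$, while the exact optimum for even $N$ remains open.

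These results hold for a single excitation and finitely many modes, within the approximations of Eq. (1). The constraint is on the linewidths of the cavity resonances, so structures that gain by narrowing a resonance fall under the same bounds with a smaller $\kappa$. Whether chiral EPs remain optimal for multiphoton tasks such as photon blockade is a natural next question.
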